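# Partitioning $\omega_n^\omega$ by cutting sequences into blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brian and Miller proved that $\omega_{\alpha+1}^\omega$ can be partitioned into $\aleph_{\alpha+1}$ copies of $\omega_\alpha^\omega$, and hence that $\omega_n^\omega$ can be partitioned into $\aleph_n$ copies of the Baire space. We give a half-page proof that uses no topology beyond the definition of the product topology. Each piece is identified with a product of discrete spaces by an explicit map, concatenation of finite words. We then derive their two applications, with a shorter proof of their theorem on similarity types.

## 1. The theorem and its known proofs

We work in ZFC. Ordinals carry the discrete topology, products carry the product topology, and the pieces of a partition are nonempty. A *copy* of a space is a subspace homeomorphic to it.

**Theorem 1** (Brian–Miller [5, Theorem 3.5 and Corollary 3.6]).

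(a) *For every infinite cardinal $\lambda$, the space $(\lambda^+)^\omega$ can be partitioned into $\lambda^+$ copies of $\lambda^\omega$.*

(b) *For every $n<\omega$, the space $\omega_n^\omega$ can be partitioned into $\aleph_n$ copies of $\omega^\omega$.*

The partition in (a) is easy to describe: sort the sequences by their least strict upper bound. The work lies in showing that the pieces are homeomorphic to $\lambda^\omega$. I know of three earlier arguments.

1. **Brian and Miller [5]** prove that every nonempty open subset and every dense $G_\delta$ subset of $\lambda^\omega$ is homeomorphic to $\lambda^\omega$. The second statement uses the complete ultrametrizability of $G_\delta$ subspaces, a lemma on clopen partitions of small mesh, and a recursively constructed tree scheme. They then use the Baire category theorem to show that it applies to the pieces.

2. **Brian [2, Section 2]** gives the shortest earlier argument I know, as a by-product of a theorem on general completely metrizable spaces. He observes that the pieces are $G_\delta$, hence completely metrizable, and multiplies them by $\lambda^\omega$. He then needs the fact that $Z\times\lambda^\omega\cong\lambda^\omega$ for every nonempty completely ultrametrizable $Z$ of weight at most $\lambda$. Its proof is omitted there. It follows from Stone's topological characterization of $\lambda^\omega$ [9].

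3. **Brian [4, Theorem 4.4]** partitions $\omega_n^\omega$ into Polish spaces using cofinal Kurepa families. This yields (b) after multiplying by $\omega^\omega$ and applying the Alexandrov–Urysohn characterization of $\omega^\omega$.

All three arguments remetrize a $G_\delta$ set and then recognize a space from its abstract properties.

**What is new.** We keep the Brian–Miller partition and remove both of these steps by writing down the homeomorphisms. The proof needs no metric, completeness, Baire category, tree scheme or characterization theorem. One lemma handles both the successor and the limit pieces. Its idea comes from the classical identification of $\omega^\omega$ with the binary sequences containing infinitely many ones, obtained by cutting after each one (see [8, Section 1]).

Section 2 is the entire proof of Theorem 1. Section 3 treats the applications and is not needed for it.

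## 2. The proof

**Lemma 2.** *Let $A$ be an infinite discrete space, and let $A_0,A_1,\dots$ be nonempty subsets of $A$. Then*
$$S=\{x\in A^\omega:\ \text{there are } i_0<i_1<\cdots \text{ with } x(i_k)\in A_k \text{ for all } k\}$$
*is homeomorphic to $A^\omega$.*

*Proof.* Let $W_k$ be the discrete space of finite words over $A$ whose last letter, and no other, lies in $A_k$. Every letter begins some word in $W_k$, so $|W_k|=|A|$. It therefore suffices to show that concatenation
$$W_0\times W_1\times\cdots\longrightarrow S,\qquad (w_0,w_1,\dots)\longmapsto w_0w_1\cdots$$
is a homeomorphism.

Each $x\in S$ can be cut into such blocks in exactly one way. Once $w_0,\dots,w_{k-1}$ have been removed, $w_k$ must end at the first remaining letter that lies in $A_k$. By induction on $k$, this letter exists and its position is at most $i_k$. So the map is a bijection.

It is continuous because the first $m$ blocks determine the first $m$ letters. Its inverse is continuous because every member of $S$ that begins with $w_0\cdots w_{m-1}$ has these as its first $m$ blocks. ∎

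*Proof of Theorem 1.* (a) For $\lambda<\beta<\lambda^+$, let $X_\beta$ be the set of sequences in $(\lambda^+)^\omega$ whose least strict upper bound is $\beta$. Every countable subset of $\lambda^+$ is bounded, so $\lambda^\omega$ and the nonempty sets $X_\beta$ partition $(\lambda^+)^\omega$. There are $\lambda^+$ pieces, since $X_{\gamma+1}$ contains the constant sequence $\gamma$.

Each nonempty $X_\beta$ is a set $S$ as in Lemma 2, with $A=\beta$:

* If $\beta=\gamma+1$, then $X_\beta$ consists of the sequences in $\beta^\omega$ in which $\gamma$ occurs. Take $A_0=\{\gamma\}$ and $A_k=\beta$ for $k>0$.
* If $\beta$ is a limit ordinal, then $X_\beta$ consists of the sequences in $\beta^\omega$ that are unbounded in $\beta$, and every tail of such a sequence is again unbounded. Fix any $a\in X_\beta$ and take $A_k=[a(k),\beta)$.

Hence $X_\beta\cong\beta^\omega\cong\lambda^\omega$.

(b) For $n=0$, partition $\omega^\omega$ by the first coordinate. For the inductive step, use (a) to split $\omega_{n+1}^\omega$ into $\aleph_{n+1}$ copies of $\omega_n^\omega$, and split each of these into $\aleph_n$ copies of $\omega^\omega$. ∎

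## 3. The two applications

Put $C=2^\omega$ and $N=\omega^\omega$. A *Cantor set* is a copy of $C$. Write $X\rightsquigarrow Y$ if there is a continuous bijection from $X$ onto $Y$. This relation is transitive and is preserved by products and topological sums. In particular, Theorem 1(b) gives
$$\kappa\times N\rightsquigarrow\kappa^\omega\qquad(\aleph_0\le\kappa<\aleph_\omega).\tag{$*$}$$

We use three textbook facts [6].

* **(F1)** A nonempty zero-dimensional Polish space is homeomorphic to $C$ if it is compact and has no isolated points. It is homeomorphic to $N$ if all its compact subsets have empty interior (Theorems 7.4 and 7.7).
* **(F2)** A subset of $N$ is Borel if and only if it is a continuous injective image of a closed subset of $N$ (Theorems 13.7 and 15.1).
* **(F3)** A nonempty complete metric space without isolated points contains a Cantor set (Theorem 6.2, whose proof does not use separability).

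### 3.1. Continuous bijections onto the Baire space

**Theorem 3** ([5, Theorem 3.9]). *Let $\kappa=\aleph_n$, where $n<\omega$. Then $\kappa^\omega\rightsquigarrow N$ if and only if $N$ can be partitioned into $\kappa$ Borel sets.*

The following deduction is known (see [4, Lemmas 4.1 and 4.2]) and is included for completeness.

*Proof.* By (F2), a continuous bijection $\kappa^\omega\to N$ carries the partition of Theorem 1(b) to a partition into $\kappa$ Borel sets.

Conversely, suppose $N$ is partitioned into $\kappa$ Borel sets. For each piece $B$, choose a closed $F\subseteq N$ with $F\rightsquigarrow B$. By (F1), $N\cong F\times N\rightsquigarrow B\times N$. Combining these maps gives $\kappa\times N\rightsquigarrow N\times N\cong N$. Taking countable powers gives
$$\kappa^\omega\cong(\kappa\times N)^\omega\rightsquigarrow N^\omega\cong N.\qquad∎$$

### 3.2. Similarity types

A *PCU space* is a completely ultrametrizable space of cardinality $\mathfrak c$ without isolated points. Spaces $X$ and $Y$ are *similar* if $X\rightsquigarrow Y\rightsquigarrow X$.

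Let $P(\kappa)$ be the statement that $C$ can be partitioned into $\kappa$ closed sets. It holds trivially for $1\le\kappa\le\aleph_0$. Multiplying the pieces by $C$ shows that they may be taken to be Cantor sets. Thus $P(\kappa)$ is equivalent to $\kappa\times C\rightsquigarrow C$.

**Theorem 4** ([5, Theorem 4.3]). *Suppose $\mathfrak c=\aleph_n$, where $n<\omega$. The following are equivalent.*

1. *There are exactly $n+3$ similarity types of PCU spaces, and they are totally ordered by $\rightsquigarrow$.*
2. *There are exactly $n+3$ similarity types of PCU spaces.*
3. *The similarity types of PCU spaces are totally ordered by $\rightsquigarrow$.*
4. *$X\rightsquigarrow C$ for every PCU space $X$.*
5. *$P(\kappa)$ holds whenever $1\le\kappa\le\mathfrak c$.*

As in [5], we take as known the earlier classification in the separable case.

* **(F4)** The separable PCU spaces fall into exactly three similarity types, and these are totally ordered by $\rightsquigarrow$ [1, Theorem 3.9].

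The proof in [5] also uses three further theorems from [1], a transfinite derivative, and an induction on the size of a tree. The proof below needs none of these. It rests on the following two-sided form of the usual scheme argument.

**Lemma 5.** *Let $X$ and $Y$ be complete metric spaces. Let $R$ be a set of pairs $(U,F)$, with $U\subseteq X$ nonempty and clopen and $F\subseteq Y$ nonempty and closed, such that $(X,Y)\in R$. Suppose that for all $(U,F)\in R$ and $\varepsilon>0$ there are partitions $(U_i)_{i\in I}$ of $U$ and $(F_i)_{i\in I}$ of $F$ into sets of diameter at most $\varepsilon$, with every $(U_i,F_i)\in R$. Then $X\rightsquigarrow Y$.*

*Proof.* Starting from $(X,Y)$, subdivide repeatedly with $\varepsilon=1,\frac12,\frac13,\dots$ to obtain a tree of pairs. By completeness, each branch determines one point of $X$ and one point of $Y$. Each point of either space arises from exactly one branch. The resulting bijection maps $U$ onto $F$ for every pair $(U,F)$ in the tree. It is continuous because the sets $U$ are open and the diameters of the sets $F$ tend to zero. ∎

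Fix a complete ultrametric on each PCU space. Recall that the open balls of a given radius $\varepsilon$ partition the space into clopen sets of diameter at most $\varepsilon$, and that any two balls are nested or disjoint.

**Lemma 6.** *Let $X$ be a PCU space and $\kappa$ an infinite cardinal.*

(a) *If $P(\mu)$ holds whenever $1\le\mu\le\mathfrak c$, then $X\rightsquigarrow C$.*

(b) *If $P(\kappa)$ holds and $X$ has weight at most $\kappa$, then $\kappa^\omega\rightsquigarrow X$.*

(c) *If $P(\kappa)$ holds and $\kappa$ is uncountable, then $\kappa\times C\rightsquigarrow N$.*

*Proof.* (a) Apply Lemma 5 to all pairs consisting of a nonempty clopen $U\subseteq X$ and a Cantor set $F\subseteq C$. Given $\varepsilon$, split $F$ into finitely many Cantor sets of diameter at most $\varepsilon$. Split $U$ into equally many clopen sets, which is possible because it has no isolated points, and pair off the pieces. For each resulting pair $(U',F')$, split $U'$ by intersecting it with the balls of radius $\varepsilon$. This gives some number $\mu\le\mathfrak c$ of pieces. Use $P(\mu)$ to split $F'$ into equally many Cantor sets.

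(b) Apply Lemma 5 to all pairs consisting of a cylinder $[s]=\{x\in\kappa^\omega:s\subseteq x\}$, where $s\in\kappa^{<\omega}$, and a nonempty closed $F\subseteq X$ without isolated points. Given $\varepsilon$, the cylinder splits into exactly $\kappa$ cylinders of diameter at most $\varepsilon$ in the usual metric.

To split $F$, choose a Cantor set $K\subseteq F$ by (F3). Split $K$ into finitely many Cantor sets of diameter at most $\varepsilon$, and each of these into $\kappa$ Cantor sets. Around each point of $F\setminus K$, take the largest ball of $F$ that misses $K$ and has radius $\varepsilon/2^m$ for some $m<\omega$. These balls partition $F\setminus K$, and there are at most $\kappa$ of them. Altogether, $F$ is split into exactly $\kappa$ closed sets without isolated points, each of diameter at most $\varepsilon$.

(c) Partition $C$ into $\kappa$ Cantor sets $K_\alpha$ and choose one point from each. The set of chosen points is uncountable, so it contains a nonempty countable set $Q$ without isolated points: take a countable dense subset of the condensation points that belong to it.

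Put $Y=\overline Q\setminus Q$. This is a dense $G_\delta$ subset of $\overline Q$ with dense complement, so $Y\cong N$ by (F1). Each $K_\alpha\cap Y$ is a compact subset of $C$ with at most one point removed, and hence is a countable disjoint union of compact sets. Thus $Y$ has a partition into at most $\kappa$ compact sets $L$. The products $L\times K_\alpha$ partition $Y\times C\cong N$ into exactly $\kappa$ Cantor sets. ∎

*Proof of Theorem 4.* Weight equals density for infinite metric spaces, so similar PCU spaces have the same weight. The possible weights are $\aleph_0,\dots,\aleph_n$. For each such $\kappa$, both $\kappa\times C$ and $\kappa^\omega$ are PCU spaces of weight $\kappa$. By (F3), every nonempty clopen subset of a PCU space is a PCU space.

(5)⇒(1). Let $X$ be a PCU space of uncountable weight $\kappa$. The balls of radii $2^{-m}$ form a base and $\kappa$ is regular, so for some $m$ there are exactly $\kappa$ balls of radius $2^{-m}$. Therefore
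$$X\ \rightsquigarrow\ \kappa\times C\ \cong\ \kappa\times(\kappa\times C)\ \rightsquigarrow\ \kappa\times N\ \rightsquigarrow\ \kappa^\omega\ \rightsquigarrow\ X.$$
The four arrows come, in order, from Lemma 6(a) applied to each ball, Lemma 6(c), $(*)$, and Lemma 6(b). So each of the $n$ uncountable weights contributes exactly one type. By Lemma 6(b), $\kappa^\omega\rightsquigarrow Z$ for every PCU space $Z$ of smaller weight. Together with (F4), this gives (1).

(1)⇒(2) and (1)⇒(3) are trivial.

(3)⇒(4). Either $X\rightsquigarrow C$ or $C\rightsquigarrow X$. In the second case $X\cong C$ by compactness.

(4)⇒(5). Take $X=\kappa\times C$.

(2)⇒(5). Let $\aleph_0<\kappa\le\mathfrak c$. By (F4) and counting, all PCU spaces of weight $\kappa$ are similar. Take a continuous bijection $f:\kappa^\omega\to\kappa\times C$ and put $U=f^{-1}[\{0\}\times C]$. As a nonempty clopen subset of $\kappa^\omega$, the set $U$ is a PCU space of weight $\kappa$. Hence $\kappa\times C\rightsquigarrow U\rightsquigarrow C$, which is $P(\kappa)$. ∎

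### 3.3. Consistency

**Corollary 7** ([5, Corollary 4.4]). *For $1\le n<\omega$, it is relatively consistent with ZFC that $\mathfrak c=\aleph_n$ and all five statements of Theorem 4 hold.*

I claim no novelty for this last step. The forcing is Miller's [7], used as in [5] and arranged as in [3, Section 3].

*Proof.* For $A\subseteq C$, let $\mathbb P(A)$ consist of the finite sets $p$ of pairs $(j,x)\in\omega\times A$ and $(j,s)\in\omega\times2^{<\omega}$ such that $x\notin[s]$ whenever $(j,x),(j,s)\in p$. Order it by reverse inclusion. Finitely many conditions with the same pairs $(j,s)$ have a common extension, so $\mathbb P(A)$ is $\sigma$-centered. A generic filter $G$ gives closed sets
$$K_j=C\setminus\bigcup\{[s]:(j,s)\in\textstyle\bigcup G\}.$$

Their union contains $A$, since for $x\in A$ any condition can be extended by $(j,x)$ with $j$ unused. Each $K_j$ misses every closed set $L$ that is coded in the ground model and disjoint from $A$. Indeed, any condition can be extended by finitely many pairs $(j,s)$ whose cylinders cover $L$ and avoid the points mentioned in the condition.

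Start with $\mathfrak c=\aleph_n$, and fix $S_m\subseteq C$ of size $\aleph_m$ for $1\le m\le n$. Iterate with finite supports for $\omega_1$ steps. At step $\xi$, force with
$$\prod_{m=1}^n\mathbb P\Bigl(C\setminus\bigl(S_m\cup\textstyle\bigcup_{\eta<\xi}F_{m,\eta}\bigr)\Bigr),$$
and let $F_{m,\xi}$ be the $F_\sigma$ set $\bigcup_jK_j$ added by the $m$th factor, reinterpreted in all later models.

The iteration is ccc and has a dense subset of size at most $\aleph_n=\aleph_n^{\aleph_0}$, so it preserves cardinals and the value of $\mathfrak c$. Every real appears before stage $\omega_1$. Hence, for each $m$, the sets $S_m$ and $F_{m,\xi}$ ($\xi<\omega_1$) are pairwise disjoint and cover $C$.

Finally, $\bigcup_jK_j$ is the disjoint union of the sets $K_j\setminus\bigcup_{i<j}K_i$. Each of these is open in $K_j$, so it is a countable disjoint union of compact sets. Splitting every $F_{m,\xi}$ in this way, and $S_m$ into singletons, gives $P(\aleph_m)$. So statement (5) holds. ∎
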